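# The optimal non-stagnation condition for potential flows in infinite cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and Karakhanyan proved that a potential flow in an infinite cylinder is uniform if its speed is bounded away from zero. We show that a flow without stagnation points is uniform unless, at one end, its minimal cross-sectional speed has a nonincreasing integrable majorant. In every dimension $N\ge3$, and for every $C^2$ cross-section, we prove that this condition is optimal. This determines exactly which lower bounds on the speed force rigidity.

## 1. Introduction and results

Let $\omega\subset\mathbb R^{N-1}$ be a bounded Lipschitz domain, $N\ge2$, and let $\Omega=\mathbb R\times\omega$, with points $x=(t,x_\perp)$. A *potential* is a harmonic function $\psi\in C^2(\Omega)\cap C^1(\overline\Omega)$ whose normal derivative vanishes almost everywhere on $\partial\Omega$. No growth condition is imposed. The velocity $v=\nabla\psi$ and the pressure $-|v|^2/2$ solve the steady Euler and Navier–Stokes equations with tangential boundary conditions.

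We call $\psi$ *uniform* if $\psi=at+b$, and *stagnation-free* if $\nabla\psi\ne0$ on $\overline\Omega$. Put
$$m(t)=\min_{\overline\omega}|\nabla\psi(t,\cdot)|,$$
and let $0<\lambda_1^2\le\lambda_2^2\le\cdots$ be the nonzero Neumann eigenvalues of $\omega$, with $\lambda_j>0$.

### Previous results

Hamel and Karakhanyan [HK] proved that $\psi$ is uniform if $\omega$ is of class $C^1$ and $\inf m>0$. They also noted that $m>0$ is not enough, as $e^{\pi t}\cos\pi x_2$ shows in a strip. To my knowledge, theirs is the best previous result for $N\ge3$, and the range between a constant lower bound and exponential decay was open.

In a planar strip, more is known for flows with vorticity. Hamel and Nadirashvili [HN] proved that $\inf|v|>0$ forces a steady Euler flow to be a shear flow. De Regibus and Ruiz [DR] constructed bounded non-shear flows with $|v|>0$. Gui, Wang, Xu and Yang [GWXY] characterized shear flows by the property that almost every regular streamline joins the two ends.

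### New results

**Theorem 1 (rigidity).** *Let $\psi$ be a stagnation-free potential that is not uniform. Then there is a nonincreasing integrable function $\mu:[0,\infty)\to[0,\infty)$ such that either $m(t)\le\mu(t)$ for all $t\ge0$, or $m(-t)\le\mu(t)$ for all $t\ge0$.*

For example, $m(t)\ge c/\big((2+|t|)\log(2+|t|)\big)$ forces uniformity. Since $\mu(t)=o(1/t)$, a stagnation-free potential is also uniform whenever
$$\limsup_{t\to+\infty}|t|\,m(t)>0\qquad\text{and}\qquad\limsup_{t\to-\infty}|t|\,m(t)>0 .$$
So a quantitative bound is needed only on an arbitrarily sparse sequence of cross-sections.

The main work of the paper is the converse.

**Theorem 2 (optimality).** *Let $N\ge3$ and let $\omega$ be of class $C^2$. For every nonincreasing integrable $\mu:[0,\infty)\to[0,\infty)$ there is a stagnation-free, non-uniform potential with $m(t)\ge\mu(t_+)$ for all $t\in\mathbb R$. Here $t_+=\max(t,0)$.*

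**Corollary 3.** *Let $N\ge3$, let $\omega$ be of class $C^2$, and let $\mu:\mathbb R\to[0,\infty)$ be any bounded function. The following are equivalent.*

1. *Every stagnation-free potential with $|\nabla\psi(t,x_\perp)|\ge\mu(t)$ is uniform.*
2. $\displaystyle\int_0^\infty\sup_{s\ge t}\mu(s)\,dt=\int_0^\infty\sup_{s\ge t}\mu(-s)\,dt=\infty.$

*Proof.* Theorem 1 shows that 2 implies 1. If, say, the first integral is finite, apply Theorem 2 to $\sup_{s\ge t}\mu(s)+e^{-t}\sup\mu$. ∎

The threshold is different in the plane, and for flows of moderate growth.

**Theorem 4.** *If $N=2$, or if $|\psi|\le Ce^{C|t|}$, then Theorem 1 holds with $\mu(t)=C'e^{-\lambda_1t}$.*

This rate is attained in boxes and balls by $e^{\lambda_1t}\phi_1$, where $\phi_1$ is a first nonconstant eigenfunction. Theorem 4 also shows that, for slowly decaying $\mu$, the examples of Theorem 2 cannot be finite sums of separated solutions.

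### Methods

Theorem 1 combines the classical mountain-pass level with a convexity property of Hadamard three-lines type.

For Theorem 2, we first build a flow that is slowly absorbed by a thin sink along the axis. We then replace the sink by a rapidly oscillating harmonic function concentrated in a much thinner layer. The oscillation takes place in two-planes that do not contain the original velocity, so it creates no stagnation point. This last idea comes from Gromov's convex integration. The analytic tools are modelled on Hadamard's logarithmic solutions, the Bergman–Vekua integral operators, and the classical entire functions built from $\exp(e^\zeta)$. We prove the versions we need.

Besides standard elliptic estimates, we use Whitney's approximation theorem [W]: *if $F$ is $C^1$ and $\varepsilon$ is positive and continuous on an open subset of $\mathbb R^d$, there is a real-analytic $\tilde F$ with $|F-\tilde F|+|\nabla(F-\tilde F)|<\varepsilon$ on that set.*

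## 2. Rigidity

In this section, topological notions are relative to $\overline\Omega$.

**Lemma 5.** *Let $\psi$ be a potential and $x_0\in\overline\Omega$.*

*(a) If $x_0$ is a local maximum of $\psi$ on its cross-section, then $\nabla_\perp\psi(x_0)=0$.*

*(b) If $\nabla\psi(x_0)\neq0$, every sufficiently small neighbourhood of $x_0$ meets exactly one component of $\{\psi>\psi(x_0)\}$.*

*Proof.* Let $b$ be either $\nabla\psi(x_0)$ or $(0,\nabla_\perp\psi(x_0))$, and suppose $b\ne0$. We find a vector $e$ such that $\partial_e\psi(x_0)>0$ and $x+se\in\overline\Omega$ for all $x\in\overline\Omega$ near $x_0$ and all $0\le s\le s_0$.

At an interior point, take $e=b$. Near a boundary point, the graph representation gives $\Omega=\{\varphi>0\}$, where $\varphi(x_\perp)$ is Lipschitz and $\partial_{e_*}\varphi=1$ for a unit vector $e_*$ orthogonal to the $t$-axis. Given $\varepsilon>0$, the Neumann condition and the continuity of $\nabla\psi$ give $|b\cdot\nabla\varphi|\le\varepsilon$ almost everywhere near $x_0$. So $e=b+2\varepsilon e_*$ works for small $\varepsilon$.

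The second choice of $b$ proves (a). For (b), use the first choice and a small $s_0$. The points $x_0+se$, $0<s\le s_0$, lie in the superlevel set. Moreover, every point of that set close to $x_0$ is joined inside it, by a segment in the direction $e$, to the component containing $x_0+s_0e$. ∎

**Lemma 6.** *Let $U$ be a union of components of $\{\psi>c\}$. Put $h=(\psi-c)1_U$ and $M(t)=\max_{\overline\omega}h(t,\cdot)$. Then $M$ is convex. If $M(t)>0$, then $m(t)\le|s|$ for some $s\in[M'(t-),M'(t+)]$.*

*Proof.* The function $h$ is locally Lipschitz. Let $l(t)\ge0$ be the affine interpolant of $M$ on $[t_1,t_2]$. Test the Neumann problem for $\psi-l$ with $\varphi=(h-l)_+1_{\{t_1<t<t_2\}}$. This gives $\int|\nabla\varphi|^2=0$, so $M\le l$ on $[t_1,t_2]$.

If $M(t)>0$, consider a point $(t,x_\perp)$ where it is attained. There $\nabla_\perp\psi=0$, by Lemma 5(a). Also $\psi(\cdot,x_\perp)-c$ touches $M$ from below at $t$, so $\partial_t\psi\in[M'(t-),M'(t+)]$. ∎

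**Proof of Theorem 1.** Expand $\psi$ in Neumann eigenfunctions of $\omega$, which are bounded:
$$\psi(t,\cdot)=at+b+\sum_{j\ge1}\big(a_je^{\lambda_jt}+b_je^{-\lambda_jt}\big)\phi_j .$$
If $\psi$ is bounded above or below on $\{t\ge0\}$, then $\|\psi(t,\cdot)\|_{L^1}=O(t)$, because its mean is affine. Hence all $a_j$ vanish. The same holds for the $b_j$ on $\{t\le0\}$.

If $\psi$ is bounded on one half-cylinder, then also $a=0$. On that half,
$$m(t)\le C\|\nabla\psi(t,\cdot)\|_{L^2}\le Ce^{-\lambda_1|t|},$$
and we are done.

So assume that $\psi$ is unbounded on both halves. Since it is not uniform, it is unbounded both above and below on at least one half. Replacing $\psi$ by $-\psi$ if necessary, it is unbounded above on both. Let $M_0=\max\psi(0,\cdot)$ and define
$$A_\pm=\{\pm t>0,\ \psi>M_0\}\neq\emptyset,\qquad c=\sup_\Gamma\min_\Gamma\psi\le M_0,$$
where $\Gamma$ ranges over paths from $A_-$ to $A_+$.

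Let $U_\pm$ be the union of the components of $\{\psi>c\}$ that meet $A_\pm$. These two sets are disjoint, since a common component would contain a path with $\min\psi>c$.

They also cover $\{\psi>c\}$. Indeed, on any other component we would have $\psi\le M_0$. Its function $M$ would be bounded and convex on $\mathbb R$, hence a positive constant, and Lemma 6 would give a stagnation point. By Lemma 5(b),
$$\{\psi\ge c\}=\overline{U_-}\cup\overline{U_+},\qquad\overline{U_-}\cap\overline{U_+}=\emptyset .$$

Suppose that $\overline{U_-}\subset\{t<R\}$ and $\overline{U_+}\subset\{t>-R\}$ for some $R>0$. Then the closed sets $\overline{U_-}\cup\{t\le-R\}$ and $\overline{U_+}\cup\{t\ge R\}$ are disjoint. The points equidistant from them form a compact set on which $\psi<c$. Every path $\Gamma$ meets this set, contradicting the definition of $c$.

After reflecting $t$ if necessary, $t$ is therefore unbounded above on $U_-$. Every component of $U_-$ meets $\{t<0\}$, so $U_-$ meets every cross-section with $t\ge0$. On $U_-\cap\{t\ge0\}$ we have $\psi\le M_0$. Thus the convex function $M$ associated with $U_-$ is positive and bounded on $[0,\infty)$, and hence nonincreasing. Lemma 6 gives
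$$m(t)\le-M'(t-)\qquad(t\ge0).$$
The right side is nonincreasing, and its integral is at most $M(0)$. ∎

**Proof of Theorem 4.** If $N=2$, rescale so that $\omega=(0,\pi)$ and $\lambda_1=1$. By reflection, $(\psi_t-i\psi_{x_2})^{-1}$ is an entire, $2\pi i$-periodic function of $t+ix_2$. Write it as $\sum c_ke^{k(t+ix_2)}$. Then $|c_k|e^{kt}\le1/m(t)$. Since $\psi$ is not uniform, $c_k\ne0$ for some $k\ne0$, and the claim follows.

Now suppose $|\psi|\le Ce^{C|t|}$. Only the last case of the previous proof needs attention. Only finitely many $a_j$ are nonzero, and $\psi$ is unbounded on $\{t\ge0\}$. So $\psi(t,\cdot)$, divided by $t$ or by some $e^{\lambda_jt}$, converges in $L^2$ to a function that is nonzero almost everywhere. As $\psi$ is bounded on $U_-\cap\{t\geq0\}$, the measure of the sections of $U_-$ tends to zero.

The function $h=(\psi-c)1_{U_-}$ is a Neumann subsolution: test the equation with $\varphi\min(h/\varepsilon,1)$, where $\varphi\ge0$, and let $\varepsilon\to0$. The local maximum estimate gives
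$$M(t)\le C\|h\|_{L^2((t-1,t+1)\times\omega)}=o(1)\,M(t-1).$$
So $M$ decays faster than any exponential, and $m(t)\le-M'(t-)\le M(t-1)$. ∎

## 3. The Green function

From now on $n=N-2\ge1$ and $\omega$ is of class $C^2$. After a translation and a dilation, $\omega\supset\{|x_\perp|\le2\}$. Write
$$x_\perp=(z,y)\in\mathbb R^n\times\mathbb R,\qquad x'=(t,z),\qquad\Sigma=\{y=0,\ |z|<1\}.$$
Let $\delta_\Sigma$ be surface measure on $\Sigma$, and let $-c_N|x|^{-n}$ be the fundamental solution of $\Delta$. Fix a smooth even cutoff $\chi(\tau)$, nonincreasing in $|\tau|$, equal to $1$ for $|\tau|\le\frac18$ and to $0$ for $|\tau|\ge\frac14$.

With orthonormal $\phi_j$, a Neumann Green function of $\Omega$ is
$$\mathcal G(x,\tilde x)=\frac{(\tilde t-t)_+}{|\omega|}-\sum_{j\ge1}\frac{e^{-\lambda_j|t-\tilde t|}}{2\lambda_j}\phi_j(x_\perp)\phi_j(\tilde x_\perp).$$
For $|\tilde x_\perp|\le1$, elliptic estimates up to the boundary give
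$$\mathcal G=\frac{(\tilde t-t)_+}{|\omega|}-\frac{c_N\,\chi(\tilde t-t)}{|x-\tilde x|^{n}}+\mathcal H,\qquad|\mathcal H|+|\nabla_x\mathcal H|\le Ce^{-\lambda_1|t-\tilde t|}.\tag{3.1}$$

A single-layer potential on a hyperplane has bounded gradient if its density is $C^1$ with compact support. It is smooth up to the hyperplane from each side if the density is smooth. Consequently, if $F$ and $\rho$ are supported in $\{t\ge-1,\ |x_\perp|\le\frac34\}$, then
$$|F|,\ |\rho|,\ |\nabla\rho|\le\varepsilon e^{-2\lambda_1t}\quad\Longrightarrow\quad|\nabla\mathcal G(F+\rho\,\delta_\Sigma)|\le C\varepsilon e^{-\lambda_1t_+}.\tag{3.2}$$

## 4. Removing a sink without creating stagnation points

**Proposition 7.** *Let $\ell(t)$ be continuous, with $\ell\ge ce^{-\lambda_1t_+}$ for some $c>0$. Let $u\in C(\overline\Omega)$ be $C^1$ near $\partial\Omega$, satisfy the Neumann condition, and solve*
$$\Delta u=\rho\,\delta_\Sigma,\qquad0\le\rho\in C^\infty(\Sigma).$$
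*Call a vector $\nu$ tangent to $\Sigma$ admissible at $p\in\Sigma$ if $\nu\ne0$ and there is a unit vector $e\perp\nu$, tangent to $\Sigma$, with $\partial_eu(p)>\ell$.*

*Let $\gamma_1,\gamma_2,\gamma_3,L\in C^1(\Sigma)$ and $T=\{\gamma_1,\gamma_2,\gamma_3\ge0\}$. Assume:*

- **(A)** *$T\subset\{t\ge-1,\ |z|\le\frac12\}$, all $\gamma_i$ are positive on $\operatorname{supp}\rho$, and $L\to+\infty$ as $t\to\infty$ in $T$.*
- **(B)** *$|\nabla u|\ge\ell$ wherever $y\ne0$.*
- **(C)** *At each $p\in T$, every convex combination of $\nabla L(p)$ and those $\nabla\gamma_i(p)$ with $\gamma_i(p)=0$ is admissible.*

*Then there is a potential $\psi$ with $|\nabla\psi|\ge\ell/2$ on $\overline\Omega$ and $|\nabla\psi-\nabla u|\le\ell$ on $\partial\Omega$.*

The vector $e$ can exist only if $N\ge3$.

### 4.1 Three tools

The first tool is a function that grows arbitrarily fast and has controlled analyticity.

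**Lemma 8.** *For every continuous $M:[0,\infty)\to[100,\infty)$ there is a real-analytic $\Phi$ with*
$$\Phi\ge M,\qquad M\le\Phi'\le e^{\Phi/4}.$$
*Moreover, for each $s\geq0$, $\Phi$ extends holomorphically to $|s'-s|<e^{-\Phi(s)/4}$, with $|\Phi(s')-\Phi(s)|\le1$ there.*

*Proof.* For integers $k\ge3$, let $M_k=\max_{s+3\le k+1}(s+3)M(s)$. Choose $\frac18=\varepsilon_0\ge\varepsilon_1\ge\dots>0$ with $M_k\sum_{j\ge k-1}\varepsilon_j\le1$ for all $k\ge3$. The entire function
$$\phi(r)=\sum_{j\ge0}(1-e^{-\varepsilon_jr})$$
is a concave increasing bijection of $[0,\infty)$, and $\phi(M_k)\le k$.

Put $\Phi(s)=\phi^{-1}(s+3)$. Then $\Phi\ge(s+3)M$, and concavity of $\phi$ gives $\Phi'\ge\Phi/(s+3)\ge M$. Since $\phi'(r)\ge e^{-r/8}/8$, we also have $\Phi'\le e^{\Phi/4}$.

For complex $r'$ with $|r'-r|\le1$, we have $|\phi'(r')-\phi'(r)|\le\phi'(r)/2$. So $\phi$ is injective on this disc, and its image contains the disc of radius $\phi'(r)/2$ about $\phi(r)$. This radius exceeds $e^{-r/4}$ for $r\ge100$. ∎

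The second tool describes the potential of an almost flat analytic surface of codimension two. Write $X=(X_0,X'',Y)\in\mathbb C\times\mathbb C^n\times\mathbb C$ and $X'=(X_0,X'')$. Fix $R=10^4$.

**Lemma 9.** *Let $g,\alpha$ be holomorphic for $|X'|<10R$ and real at real points. Suppose $|g-X_0|+|\alpha-1|\le\varepsilon$, with $\varepsilon$ sufficiently small. For real $\zeta$, let $E(\cdot,\zeta)$ be the convolution of $-c_N|X|^{-n}$ with the measure $\alpha\,dS/|\nabla g|$ on the real surface $\{g=\zeta,\ Y=0,\ |X''|<R\}$.*

*Then there are functions $G(X)$, $K(X,\zeta)$, $B(X,\zeta)$, holomorphic for $|X|,|\zeta|<20$, such that at real points*
$$E=K\log\big((\zeta-G)(\zeta-\overline G)\big)+B.\tag{4.1}$$
*They satisfy $G(X',0)=g(X')$ and*
$$G=X_0+iY+O(\varepsilon),\qquad K=\frac1{4\pi}+O(\varepsilon),\qquad B=O(1).$$
*All constants depend only on $n$.*

*Proof.* We work with $|X|,|\zeta|<100$. Squares of vectors are complex bilinear. Write the level set as $X_0=\phi(s,\zeta)$, $X''=s$, where $\phi=\zeta+O(\varepsilon)$. Then
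$$E=-c_N\int_{|s|<R}\frac{\alpha}{\partial_0g}(\phi,s)\,Q^{-n/2}\,ds,\qquad Q=(X_0-\phi)^2+(X''-s)^2+Y^2 .$$

For $|s|<5R$, the function $Q$ has a unique critical point $s_*=X''+O(\varepsilon)$, holomorphic in $(X,\zeta)$. At this point $X''-s_*=-(X_0-\phi)\nabla_s\phi$. So the critical value is $D=d^2+Y^2$, where
$$d(X',\zeta)=(X_0-\phi)\sqrt{1+(\nabla_s\phi)^2}\,\Big|_{s=s_*}=X_0-\zeta+O(\varepsilon).$$
At real points, $d$ is the signed distance from $X'$ to $\{g=\zeta\}$.

Define $G$ by $d(X',G)+iY=0$. It has the stated properties, and
$$D=(\zeta-G(X',Y))\,(\zeta-G(X',-Y))\,(1+O(\varepsilon)),$$
with a holomorphic last factor. For real $X$ we have $G(X',-Y)=\overline{G(X)}$. It therefore suffices to write $E$ as $K\log D$ plus a bounded holomorphic function.

Taylor's formula gives $Q=D+(s-s_*)^{T}\mathsf M(s-s_*)$, with a symmetric holomorphic matrix $\mathsf M=I+O(\varepsilon)$. In the variable
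$$\tau=\mathsf M^{1/2}(s-s_*)=s-X''+O(\varepsilon),$$
the integrand becomes $J(\tau)(D+\tau^2)^{-n/2}$. Here $J=1+O(\varepsilon)$ is holomorphic in $|\tau|<3R$ and in $(X,\zeta)$.

Use polar coordinates in $\tau$. By the implicit function theorem, the outer radius of the integration region depends holomorphically on $(X,\zeta)$. Hence the part with $|\tau|\ge R/2$ is bounded and holomorphic. With $a=R^2/4$, the remaining part is
$$-\frac{c_N}2\int_0^aj(v)\,v^{n/2-1}(D+v)^{-n/2}\,dv,\qquad j(r^2)=\int_{S^{n-1}}J(r\theta)\,d\theta .$$
The function $j(v)=\sum j_kv^k$ is holomorphic for $|v|\le2a$ and equals $|S^{n-1}|+O(\varepsilon)$ there.

The integral over $[0,2D]$ is holomorphic, by the substitution $v=Dv'$. On $[2D,a]$, expand $(1+D/v)^{-n/2}$ and integrate term by term. The result is
$$\sum_{k\ne l}j_k\binom{-n/2}{l}\frac{a^{k-l}D^l-2^{k-l}D^k}{k-l}+\sum_kj_k\binom{-n/2}{k}D^k\log\frac a{2D}.$$
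The power series converge uniformly for $|D|\le a/4$, which covers our range. Thus
$$K=\frac{c_N}2\sum_kj_k\binom{-n/2}kD^k=\frac1{4\pi}+O(\varepsilon),$$
because $c_N|S^{n-1}|=1/(2\pi)$. ∎

The third tool is an entire function. Let
$$\mathcal F(s)=e^{-s^2}\Big(1+\frac{2i}{\sqrt\pi}\int_0^se^{r^2}dr\Big)$$
be the complex error function [DLMF, Chapter 7]. In the closed upper half-plane, its real part is positive, being the Poisson integral of $e^{-r^2}$, and $s\mathcal F(s)\to i/\sqrt\pi$ at infinity. Hence $|\mathcal F(s)|\asymp(1+|s|)^{-1}$ there. Set
$$f(\zeta)=\zeta^2\exp(e^\zeta)\,\mathcal F(e^{\zeta/2}).$$
For $\xi\ge1$ and $0\le\eta\le4$, we have $|f(\xi+i\eta)|\asymp\xi^2e^{-\xi/2}\exp(e^\xi\cos\eta)$. So, for $\xi\geq1$:

- **(f1)** $\operatorname{Re}f(\xi)=\xi^2$;
- **(f2)** $|f(\xi+i\eta')|\le C|f(\xi+i\eta)|$ if $0\le\eta\le\eta'\le\pi$;
- **(f3)** $|f(\xi+i\eta)|\le C$ if $2\le\eta\le4$.

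### 4.2 Proof of Proposition 7

**Step 1: analytic data.** Admissibility is an open condition on $(p,\nu)$. By compactness on bounded parts of $T$, condition (C) yields a positive continuous function $\varepsilon_0$ on $T$ with the following property:

> **(C′)** Let $\nu$ be within $\varepsilon_0(p)$ of the convex hull of $\nabla L(p)$ and those $\nabla\gamma_i(p)$ with $\gamma_i(p)\le\varepsilon_0(p)$. Then $\nu$ is admissible at $p$, and $|\nu|\ge\varepsilon_0(p)$.

By Whitney's theorem we may therefore replace $L$ and the $\gamma_i$ by real-analytic functions while keeping (A) and (C). We approximate the $\gamma_i$ from below, so that $T$ shrinks. Choose $\varepsilon_0$ again for the new data, and add a constant to $L$ so that $L\ge0$ on $T$.

Put $\gamma=\gamma_1\gamma_2\gamma_3$. The function $\rho/\gamma^2$, extended by zero, is smooth and nonnegative. So there is a real-analytic $b>0$ with
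$$|\rho-b\gamma^2|+|\nabla(\rho-b\gamma^2)|\le\varepsilon_1e^{-2\lambda_1t}\quad\text{on }T.\tag{4.2}$$
We fix $\varepsilon_1>0$ so small that the bound in (3.2), with $\varepsilon=2\varepsilon_1$, is at most $\ell/10$.

**Step 2: a steep function with admissible gradient.** Take $\Phi$ from Lemma 8 and set, on $T$,
$$\Lambda=e^{\Phi(L)},\qquad g=\Lambda^{10}\gamma-\Lambda^9,\qquad\alpha=b\Lambda^{-20}.$$
Since $L$ is proper on $T$, we can make $\log\Lambda$ and $\Phi'(L)$ exceed any prescribed continuous function on $T$. We use this freedom finitely many times, always for functions that do not depend on $\Phi$.

Let $S=\{p\in T:g(p)>0\}$, an open subset of $\Sigma$. On $S$ we have $\Lambda\gamma>1$ and
$$\nabla g=\Lambda^{10}\gamma\left[\sum_i\frac{\nabla\gamma_i}{\gamma_i}+\Big(10-\frac9{\Lambda\gamma}\Big)\Phi'(L)\nabla L\right].$$
All coefficients are positive. The terms with $\gamma_i>\varepsilon_0$ have total relative weight at most $3/(\varepsilon_0\Phi'(L))$. For large $\Phi'$, property (C′) therefore gives
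$$\nabla g\text{ is admissible and }|\nabla g|\ge\Lambda^9\quad\text{on }S.\tag{4.3}$$

Fix $p\in S$. If $\Lambda$ is large enough, then $\gamma,L,b$ are holomorphic on the complex ball of radius $1/\Lambda(p)$ about $p$, and satisfy there
$$|\gamma|\le\Lambda(p),\qquad|b|\le2b(p)\le\Lambda(p),\qquad|L-L(p)|<\Lambda(p)^{-1/4}.$$
By Lemma 8, $|g|\le C\Lambda(p)^{11}$ and $|\alpha|\le C\alpha(p)$ on this ball. Put $h=1/|\nabla g(p)|$. Cauchy's estimates and (4.3) give
$$c\Lambda(p)^{-12}\le h\le\Lambda(p)^{-9},\qquad\alpha(p)\le\Lambda(p)^{-19}.\tag{4.4}$$

The *chart at $p$* is the Cartesian coordinate system $X$ with origin $p$, unit of length $h$, $X_0$-axis along $\nabla g(p)$, and $Y=y/h$. On the ball of half the radius, $|\nabla^2g|\le C\Lambda(p)^{13}$ and $|\nabla\alpha|\le C\Lambda(p)\alpha(p)$. Hence, in this chart, $g-g(p)$ and $\alpha/\alpha(p)$ satisfy the hypotheses of Lemma 9 with $\varepsilon=1/\Lambda(p)$.

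**Step 3: the oscillating function.** Suppose $g(p)>20$, and put $f_p(\zeta)=f(g(p)+\zeta)$. For real $X$ with $|X'|<2$ and $|Y|\le3$, let
$$G_+=G(X',|Y|),\qquad G^*=\operatorname{Re}G+i\pi .$$
Since $G$ is real on $Y=0$, we have $\operatorname{Im}G_+=|Y|(1+O(\varepsilon))\le3.1$. Define
$$W=2\pi i\,\alpha(p)h\int_{G_+}^{G^*}f_p(\zeta)K(X,\zeta)\,d\zeta .\tag{4.5}$$

*The definition does not depend on the chart.* In the original coordinates, $g(p)+G$ is determined near $y=0$ by the signed distance to the level sets of $g$. So it is the same in overlapping charts. For a given real level of $g$, the potentials $\alpha(p)hE$ of two charts differ by a harmonic function near their common piece of surface. Their coefficients of the logarithm in (4.1) must then agree, since $k(s)\log s^2$ is analytic at $0$, for analytic $k$, only if $k\equiv0$. Analytic continuation now shows that the two definitions of $W$ coincide.

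*The equation for $W$.* Let $\Gamma$ be the polygonal path through $-10+i\pi,\ -10,\ 10,\ 10+i\pi$. Continue $E$ in $\zeta$ along $\Gamma$ by (4.1), and put
$$U(X)=\int_\Gamma f_p(\zeta)E(X,\zeta)\,d\zeta .$$
By the coarea formula, the real segment contributes a single-layer potential. Its density on $|X'|<2$ is $f(g)\alpha/\alpha(p)$. The vertical sides contribute harmonic functions of $X$, because the identity $\Delta_XE=0$ continues analytically from real $\zeta$ near $\pm10$.

For $Y\neq0$, push $\Gamma$ up to the line $\operatorname{Im}\zeta=\pi$. It wraps around the slit $[G_+,G^*]$, across which $E$ increases by $2\pi iK$ from left to right. Thus
$$U=\frac W{\alpha(p)h}+\int_{-10+i\pi}^{G^*}f_p\,(\tilde E-2\pi iK)\,d\zeta+\int_{G^*}^{10+i\pi}f_p\,\tilde E\,d\zeta,$$
where $\tilde E=K[\log(\zeta-G)+\log(\zeta-\overline G)]+B$, with principal logarithms.

On this line, $\zeta-G$ and $\zeta-\overline G$ have imaginary parts at least $\pi-3.1$. Also $f_p$ and $f_p'$ are bounded there, by (f3). So the last two integrals are smooth in $X$, also across $Y=0$, with $C^2$ norms bounded independently of $p$. Returning to the original variables and using (f1), we obtain
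$$\Delta\operatorname{Re}W=\alpha g^2\,\delta_\Sigma+O(\alpha(p)/h).\tag{4.6}$$

*The gradient of $W$.* Differentiate (4.5) for $y\ne0$. We have $\nabla_XK=O(\varepsilon)$. By (f2), the integral of $|f_p|$ along the slit is at most $C|f_p(G_+)|$. By (f3), $f_p(G^*)=O(1)$. Therefore
$$\nabla\operatorname{Re}W=P+O(\varepsilon|P|)+O(\alpha(p)),\tag{4.7}$$
where
$$P=\alpha(p)\operatorname{Re}\Big[-\tfrac i2f_p(G_+)\big(e_0+i\operatorname{sign}(y)\,e_y\big)\Big],\qquad|P|=\tfrac12\alpha(p)|f_p(G_+)|.$$
Here $e_0$ and $e_y$ are the unit vectors along $\nabla g(p)$ and the $y$-axis. The vector $P$ may be huge, but it lies in the plane they span.

**Step 4: cutting off and correcting.** Let
$$\Theta(x)=\chi_1(g(x'))\,\chi_2\big(y|\nabla g(x')|\big)$$
for $x'\in S$, and $\Theta=0$ otherwise. The smooth cutoff $\chi_1$ is $0$ below $30$ and $1$ above $31$. The smooth cutoff $\chi_2$ is $1$ on $[-\frac52,\frac52]$ and is supported in $(-3,3)$. Both take values in $[0,1]$.

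In the charts, $\Theta$ has bounded $C^2$ norm. On the support of $\nabla\Theta$, either $g\le31$ or $\operatorname{Im}G_+\ge2$. In both cases $W=O(\alpha h)$ and $\nabla W=O(\alpha)$. By (4.4) and (4.6),
$$\Delta(\Theta\operatorname{Re}W)=\tilde\rho\,\delta_\Sigma+F,\qquad\tilde\rho=\chi_1(g)\alpha g^2,\qquad|F|\le C\Lambda^{-7}.$$

On $T$ we have
$$b\gamma^2-\tilde\rho=b\big[\gamma^2-(\gamma-\Lambda^{-1})_+^2\big]+\alpha\,(1-\chi_1(g))\,g_+^2 .$$
By (4.4) and $\Phi'(L)\le\Lambda^{1/4}$, this function and its gradient are at most $\Lambda^{-1/2}$ once $\Lambda$ is large. Together with (4.2), this allows us to apply (3.2), with $\varepsilon=2\varepsilon_1$, to $F$ and $\rho-\tilde\rho$. Define
$$\psi=u-\Theta\operatorname{Re}W-\mathcal G\big((\rho-\tilde\rho)\delta_\Sigma-F\big).$$
Then $\Delta\psi=0$, and $\psi$ is a potential. The gradient of the last term is at most $\ell/10$. This proves the assertion on $\partial\Omega$.

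**Step 5: the lower bound.** By continuity it suffices to consider $y\ne0$. Outside $\operatorname{supp}\Theta$, use (B).

Otherwise $x=(p,y)$, with $g(p)\ge30$ and $|y|\le3h$. Let $M\ge\ell$ be a continuous function of $p$, independent of $\Phi$, that bounds $|\nabla u(p,y)|$ and $|\nabla^2u(p,y)|$ for $0<|y|\le1$. By (4.7),
$$\nabla\psi=\nabla u-\Theta P+\mathcal E,\qquad|\mathcal E|\le C\Lambda^{-1}(\Theta|P|+1)+\ell/10 .$$

If $\Theta|P|\ge4M$, then $|\nabla\psi|\ge M\ge\ell$ for large $\Lambda$.

If $\Theta|P|<4M$, use (4.3) to choose a unit vector $e\perp\nabla g(p)$, tangent to $\Sigma$, with $\partial_eu(p)>\ell$. Then $e\cdot P=0$. So, for large $\Lambda$,
$$\partial_e\psi(x)\ge\ell-3hM-C\Lambda^{-1}(4M+1)-\ell/10\ge\ell/2 .\qquad∎$$

## 5. The sink, and the proof of Theorem 2

We use two small parameters: first $\varepsilon$, then $\delta$. Constants $c,C$ are independent of both, and constants $c_\varepsilon,C_\varepsilon$ are independent of $\delta$.

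### 5.1 Definition

After enlarging $\mu$, we may assume it is positive and continuous. Put
$$\sigma(t)=\int_0^\infty e^{-\varepsilon\sqrt{1+(t-s)^2}}\,(-d\mu(s)).$$
This function is smooth and positive, increases on $t\le0$, and satisfies $|\sigma'|\le\varepsilon\sigma$. Since $\mu$ is integrable, $\int_0^\infty t\sigma\,dt<\infty$.

Let $\sigma_\delta(t)=\theta(t/\delta)\sigma(t)$, where $\theta$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
$$q(t)=\frac1{|\omega|}\int_t^\infty\sigma_\delta,\qquad A(t)=\int_t^\infty q .$$
We have
$$q(t)\ge c\mu(t_+),\qquad\sigma\le C\varepsilon q,\qquad q\le C\varepsilon A.\tag{5.1}$$
The first two bounds follow from $|\omega|q(t)\ge\int_{t_++1}^\infty\sigma$. The third follows by integrating the second. Also $\sigma\ge c_\varepsilon e^{-\varepsilon|t|}$ and $A(-1)\le C_\varepsilon$.

The width of the sink is
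$$w(t)=\begin{cases}\delta\exp\big(-(e^t-1)/\delta\big),&t\ge0,\\ \delta-t,&t\le0.\end{cases}$$
It is $C^1$, with $-1\le w'<0$ and $t+w(t)\ge\delta$. Put $\kappa=-w'/w$, so that $\kappa w\le1$. For $t\ge0$,
$$\kappa=e^t/\delta,\qquad e^t\log(1/\delta)\le\log(1/w)\le\kappa.\tag{5.2}$$

Fix a smooth, radially nonincreasing $\varphi\ge0$ supported in the unit ball of $\mathbb R^n$, with integral $1$. Let
$$\rho(t,z)=\sigma_\delta(t)\,w(t)^{-n}\varphi(z/w(t)),\qquad u=\mathcal G(\rho\,\delta_\Sigma).$$
By (3.1),
$$u=A(t)-V+H,\qquad|H|+|\nabla H|\le C\sigma,\tag{5.3}$$
where, with $D=x_\perp-w(t+\tau)(\xi,0)$,
$$V=c_N\iint\frac{\sigma_\delta(t+\tau)\,\chi(\tau)\,\varphi(\xi)}{(\tau^2+|D|^2)^{n/2}}\,d\xi\,d\tau .$$

### 5.2 Estimates

Write $r=|x_\perp|$ and $Z=\partial_t-\kappa\,x_\perp\cdot\nabla_\perp$. Unless indicated otherwise, $\sigma,w,\kappa$ are evaluated at $t$.

**Lemma 10.** *There is a constant $w_*>0$ such that the following hold for small $\varepsilon$ and $\delta$.*

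*(a) If $r\ge2w$, then $V+|\nabla V|\le C\sigma r^{-n}$. If also $r\le\frac1{16}$, then $-\partial_rV\ge c\sigma r^{-n}$.*

*(b) If $t\le0$, then $\partial_tV\ge0$.*

*(c) If $r\le6w$ and $w\le w_*$, then*
$$V\ge c\sigma\log(1/w),\qquad|\nabla_zV|\le C\sigma w^{-n},\qquad ZV\ge c\kappa\sigma w^{1-n}.$$

*Proof.* We may take $y\ne0$ and pass to the limit afterwards. For each $\tau$, the $\xi$-integral is nonincreasing in $|y|$. It is also nonincreasing in $|z|$, being a convolution of radially nonincreasing functions. So its radial derivative is nonpositive. For $w\le\tau\le\frac18$, we have $\sigma_\delta(t+\tau)\chi(\tau)\ge c\sigma$.

(a) Since $|w'|\le1$, we have $|D|\ge r/2-|\tau|$. Hence $|\tau|+|D|\ge c(|\tau|+r)$, which gives the upper bounds. For the lower bound, keep only $\tau\in[r,2r]$. There $D\cdot x_\perp\ge r^2/2$ and $|D|\le2r$.

(b) Differentiate with $s=t+\tau$ fixed. On the support of the integrand, $s\ge0\ge t$. So both $\chi(s-t)$ and the kernel are nondecreasing in $t$.

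(c) For $\tau\in[w,\frac18]$ we have $|D|\le7\tau$, which gives the lower bound for $V$.

For $|\tau|\le w/2$ we have $w(t+\tau)\asymp w$. The kernel is locally integrable in $\mathbb R^{n+1}$, so this range contributes at most $C\sigma w^{1-n}$ to $V$. Moving the derivative onto $\varphi$, it contributes at most $C\sigma w^{-n}$ to $|\nabla_zV|$. For $|\tau|\ge w/2$, bound the kernel by $|\tau|^{-n}$ and its gradient by $C|\tau|^{-n-1}$. This proves the gradient bound, and also
$$V\le C\sigma w^{1-n}\log(1/w).\tag{5.4}$$

If $t\le0$, then $ZV\ge\partial_tV$. In the computation for (b), the range $\tau\in[w,2w]$ contributes at least $c\sigma w^{-n}=c\kappa\sigma w^{1-n}$.

If $t\ge0$, differentiate with $\tau$ fixed. On the support of the integrand, $\kappa(t+\tau)=\kappa e^\tau$, and so
$$ZD=-\kappa e^\tau D+\kappa(e^\tau-1)x_\perp .$$
Consequently
$$Z(\tau^2+|D|^2)^{-n/2}\ge\frac{c\kappa|D|^2}{(\tau^2+|D|^2)^{n/2+1}}-\frac{C\kappa w}{(\tau^2+|D|^2)^{n/2}} .$$
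For $\tau\in[w,2w]$, the bound $\kappa w\le1$ gives $w(t+\tau)\ge cw$. Hence $\int\varphi|D|^2d\xi\ge cw^2$ in this range. Since $\sigma_\delta'\ge-\varepsilon\sigma_\delta$, we obtain
$$ZV\ge c\kappa\sigma w^{1-n}-C(\varepsilon+\kappa w)V .$$
By (5.2) and (5.4), the last term is at most $C\big(\varepsilon+w\log(1/w)\big)\kappa\sigma w^{1-n}$. It can be absorbed when $\varepsilon$ and $w_*$ are small. ∎

By (5.1) and (5.3), in the region of part (c) we have
$$|Z|\le7,\qquad Zu\le-\tfrac q2-c\kappa\sigma w^{1-n},\qquad|\nabla_zu|\le C\sigma w^{-n}.\tag{5.5}$$

### 5.3 The hypotheses of Proposition 7

We take $\ell=cq$ with $c$ small. It satisfies $\ell\ge c_\varepsilon e^{-\lambda_1t_+}$.

**Condition (B).** For $t\le0$, Lemma 10(b) gives $\partial_tu\le-q/2$. For $t\ge0$ and $r\le6w$, use (5.5).

It remains to treat $r\ge2w$. If $|\nabla V|\le q/4$, then again $\partial_tu\le-q/2$. Otherwise Lemma 10(a) gives $\sigma r^{-n}\ge cq$, so $r^n\le C\varepsilon$ by (5.1). Then
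$$\partial_ru\ge c\sigma r^{-n}-C\sigma\ge cq .$$

**Condition (A).** On $\Sigma$, put $\eta=z_1/w(t)$. Fix a smooth nondecreasing $\beta$ with $\beta(\eta)=\eta+2$ for $\eta\le2$ and $\beta(\eta)=5$ for $\eta\ge3$. Let $k$ be a large constant, depending only on the constants in (5.5), and define
$$L=\log(\delta/w)+k\beta(\eta),\qquad\gamma_1=\eta+2,\qquad\gamma_2=L,\qquad\gamma_3=-u-A=V-2A-H .$$

On $T$ we have $w\le e^{5k}\delta$. For small $\delta$, this inequality implies $t\ge-1$ and $w\le w_*$. If in addition $r\le6w$, then Lemma 10(c) and (5.2) give $V\ge c_\varepsilon(\log(1/\delta)-5k)$, while $2A+|H|\le C_\varepsilon$. Thus, for small $\delta$,
$$\gamma_3>0\quad\text{wherever }w\le e^{5k}\delta\text{ and }r\le6w.\tag{5.6}$$
In particular, all three $\gamma_i$ are positive on $\operatorname{supp}\rho$.

At a point of $T$ with $r\ge2w$, we have $V\ge A$. Lemma 10(a) and (5.1) give
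$$\sigma r^{-n}\ge cA\ge cq/\varepsilon,\qquad r^n\le C\varepsilon^2 .$$
So $T\subset\{|z|\le\frac12\}$. Since $\beta\geq0$ on $T$, we also have $L\to\infty$ there, and (A) holds.

At the same points, writing $\hat z=z/r$, we further obtain
$$|\nabla u|\le C\sigma r^{-n},\qquad\partial_eu\ge c\sigma r^{-n}\ge q\tag{5.7}$$
for every vector $e$ in $z$-space with $|e|\le1$ and $e\cdot\hat z\ge\frac13$.

**Condition (C).** At each $p\in T$, we find vectors $Z_\pm$ tangent to $\Sigma$ such that
$$|Z_\pm|\le C,\qquad\pm Z_\pm u\ge q/2,\qquad Z_+\phi>0,\qquad Z_-\phi\ge0,\tag{5.8}$$
where $\phi$ is $L$ or any $\gamma_i$ that vanishes at $p$.

This suffices. For a convex combination $\nu$ as in (C), we have $Z_+\cdot\nu>0$ and $Z_-\cdot\nu\ge0$. So $\nu\ne0$, and some convex combination of $Z_+$ and $-Z_-$ is orthogonal to $\nu$. That vector has length at most $C$, and the derivative of $u$ along it is at least $q/2$.

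*Case 1: $r\le6w$.* Here $\gamma_3>0$, by (5.6). Take $Z_-=Z$. It satisfies (5.5), $Z\eta=0$ and $ZL=\kappa$.

If $\eta\le2$, take $Z_+=-Z+(2\kappa w/k)\,\partial_{z_1}$. Then $Z_+\eta>0$ and $Z_+L=\kappa$. By (5.5),
$$Z_+u\ge q/2+(c-C/k)\kappa\sigma w^{1-n}\ge q/2$$
for large $k$.

If $\eta>2$, then $r\ge2w$ and $\hat z_1\ge\frac13$. By (5.7), we may take $Z_+=\partial_{z_1}+\vartheta Z$ with $\vartheta>0$ sufficiently small.

*Case 2: $r>6w$.* If $\eta\ge3$, let $e=\hat z$. Otherwise $|\hat z_1|\le\frac12$, and we let $e$ be $\hat z$ with its first component replaced by zero. In both cases $e\cdot\hat z\ge\frac34$ and $\partial_eL=0$. Also $\partial_e\gamma_1=0$ if $\gamma_1(p)=0$.

Take
$$Z_\pm=\partial_t+3\partial_{z_1}+s_\pm\partial_e,$$
with $s_\pm$ chosen so that $Z_\pm u=\pm q/2$. By (5.7), $|s_\pm|\le C$. Since $\eta\ge-2$ and $\kappa\le1/w$,
$$(\partial_t+3\partial_{z_1})\eta=\kappa\eta+3/w>0 .$$
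Hence $Z_\pm L\ge\kappa>0$, and $Z_\pm\gamma_1>0$ if $\gamma_1(p)=0$. Finally, $Z_\pm\gamma_3=q\mp q/2>0$. This proves (5.8).

### 5.4 Conclusion

Proposition 7 gives a potential $\psi$ with
$$|\nabla\psi|\ge cq(t)\ge c\mu(t_+)>0\quad\text{on }\overline\Omega .$$
On $\partial\Omega\cap\{t\ge0\}$, Lemma 10(a) and (5.3) give $|\nabla\psi|\le|\nabla u|+\ell\le Cq(t)$, which tends to $0$ as $t\to\infty$. So $\psi$ is not uniform. Multiplying $\psi$ by a constant proves Theorem 2. ∎

## References

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 7, §§7.2, 7.7 and 7.12.

[DR] F. De Regibus and D. Ruiz, *Monotone heteroclinic solutions to semilinear PDEs in cylinders and applications*, Calc. Var. Partial Differential Equations (2025).

[GWXY] C. Gui, X. Wang, H. Xu and W. Yang, *A necessary and sufficient condition for steady Euler flows to be shear flows in an infinite strip*, arXiv:2611.29514.

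[HK] F. Hamel and A. Karakhanyan, *Potential flows away from stagnation in infinite cylinders*, arXiv:2312.02571.

[HN] F. Hamel and N. Nadirashvili, *Shear flows of an ideal fluid and elliptic equations in unbounded domains*, Comm. Pure Appl. Math. 70 (2017), 590–608.

[W] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.
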